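\documentclass[prl,twocolumn,amssymb,aps]{revtex4}
\usepackage{amsmath,amssymb,times}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Resonant raster-scanning microscope at the quantum limit for every spatial frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
By recirculating laser light through the sample in all spatial modes at once, a scanning transmittance microscope can reach the highest precision per probe photon that quantum mechanics allows for an entire image. We prove this by determining which Fisher information matrices adaptive quantum measurements can obtain from a lossy linear sample at a given exposure. With a filled pupil, even ideal twin-beam and single-mode cavity scanners miss this limit by a factor of 2.6 at half the cut-off frequency, and by a factor that diverges at the cut-off. For a round-trip transmission of 0.871, the calculated improvement over shot noise is 7.75 for coarse features, against the 1.76 measured with a twin-beam scanner. The results are theoretical.
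\end{abstract}

\maketitle

Quantum optics has given microscopy several ways to learn more from each photon, among them wide-field imaging with correlated beams~\cite{brida,samantaray} and nonlinear imaging with squeezed light~\cite{casacio}. These methods matter most for specimens that are altered by illumination, where noise cannot be reduced by raising the power~\cite{taylor}.

For a single transmittance $\eta$, the precision per incident photon can exceed the shot-noise limit by at most $\Gamma=1/(1-\eta)$, a value reached by Fock states~\cite{monras,adesso,nair}. Sabines-Chesterking \emph{et al.}~\cite{source} built a raster-scanning microscope on this principle, using heralded photons, feed-forward and a CCD. They measured $\Gamma=1.76(9)$, limited chiefly by loss between the crystal and the detector.

Recirculating classical light avoids this sensitivity to source and detector loss. A critically coupled single-mode resonator attains the quantum limit for absorption~\cite{belsley} and for phase~\cite{koppell}. Reynolds \emph{et al.}~\cite{reynolds} scanned cells through such a resonator and improved stimulated Raman imaging by 8.6(1)~dB after subtracting electronic noise, close to the 8.9~dB allowed by their round-trip transmission of 0.871. The closest theoretical work is that of Nadarloo and Gholami Ahangaran~\cite{budget}. For one parameter of a fixed passive device with transmission matrix $T$, they bound the quantum Fisher information per photon by $4\|(1-TT^\dagger)^{-1/2}\partial T\|^2$. They also show that a laser attains the optimum over passive embeddings when the structure is matched.

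An image, however, has many parameters. Diffraction couples them, and their optimal probes and measurements can conflict. Existing multiparameter results treat uncoupled loss channels~\cite{nair}, assume laser illumination~\cite{verreussel}, omit the conflict between measurements~\cite{albarelli}, or take the form of optimisation programs for a given number of channel uses~\cite{hayashi}. Self-imaging cavities are known to improve images at fixed damage~\cite{nimmrichter,lueghamer}, but to our knowledge they have not been shown to be optimal for image estimation.

Here we solve the multiparameter problem for any lossy linear sample. Every quantum strategy, including those with entanglement, amplification and feed-forward, is matched in all parameters simultaneously by a laser, a passive resonator and homodyne detection at the same exposure. For a diffraction-limited microscope, this gives a design that strictly outperforms ideal versions of the scanners of Refs.~\cite{source,reynolds} at every nonzero spatial frequency within the passband of a filled pupil. It also gives the least possible mean-square error of a low-contrast image.

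We quantify precision by the Fisher information matrix $F$ of the recorded data. Its inverse bounds the covariance of locally unbiased estimates of the real parameters $\theta_1,\dots,\theta_m$. The sample, together with any optics that cannot be bypassed, has a $d\times d$ transmission matrix $T(\theta)$ that is twice continuously differentiable and satisfies $\|T\|<1$. Lost light is inaccessible and is replaced by vacuum. Derivatives $\partial_\mu$ are taken at an operating point $\theta_0$.

A \emph{protocol} sends light through $T$ any finite number of times, applies arbitrary $\theta$-independent quantum operations with arbitrary ancillas between passes, and ends with any measurement. Its \emph{exposure} is the matrix
\begin{equation}
\Lambda_{kl}=\sum_j\langle \hat a_l^\dagger \hat a_k\rangle_j ,
\end{equation}
where the $j$th average is taken just before pass $j$, and we assume $\Tr\Lambda<\infty$. A photon is therefore counted each time it meets the sample. Protocols with equal $\Lambda$ deliver equal mean incident and absorbed doses at every point. Define the complex Hermitian matrix
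\begin{equation}
\begin{split}
Q_{\mu\nu}&=\Tr(\Lambda D_{\mu\nu}),\\
D_{\mu\nu}&=\partial_\mu T^\dagger(1-TT^\dagger)^{-1}\partial_\nu T .
\end{split}
\label{Q}
\end{equation}
Our main result is the following. \emph{Every protocol with exposure $\Lambda$ has}
\begin{equation}
F=4(\re Z)^{\mathsf T}(\re Z),\qquad Z^\dagger Z\le Q,
\label{main}
\end{equation}
\emph{for some complex $m\times m$ matrix $Z$. Conversely, every such $F$ is approached arbitrarily closely, at exposure exactly $\Lambda$, using coherent states, passive linear optics and $m$ homodyne detectors.} Real parts are taken entry by entry. In particular $F\le4\re Q$. If $Q$ is real, the choice $Z=Q^{1/2}$ gives equality.

To prove the first statement, we represent one pass by the isometry
\begin{equation}
W(\theta)=\begin{pmatrix}T\\ e^{i\sum_\mu(\theta-\theta_0)_\mu h_\mu}S\end{pmatrix},
\quad S=(1-T^\dagger T)^{1/2},
\end{equation}
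whose lower block leads to the environment. The Hermitian matrices $h_\mu$ have no observable effect. Following the purification method~\cite{fujiwara,escher,maccone}, and with the same choice as Ref.~\cite{budget}, we set
\begin{equation}
ih_\mu=-S^{-1}(T^\dagger\partial_\mu T+S\,\partial_\mu S)S^{-1}.
\end{equation}
This is anti-Hermitian because $T^\dagger T+S^2=1$. The lower block of $\partial_\mu W$ becomes $-S^{-1}T^\dagger\partial_\mu T$. Since $1+TS^{-2}T^\dagger=(1-TT^\dagger)^{-1}$,
\begin{equation}
W^\dagger\partial_\mu W=0,\qquad \partial_\mu W^\dagger\partial_\nu W=D_{\mu\nu}.
\label{gauge}
\end{equation}
On $n$ photons the pass acts as $V=W^{\otimes n}$. The first identity removes all cross terms between photons, so
\begin{equation}
V^\dagger\partial_\mu V=0,\quad
\partial_\mu V^\dagger\partial_\nu V=\sum_{k,l}(D_{\mu\nu})_{lk}\hat a_l^\dagger\hat a_k .
\label{V}
\end{equation}
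For a normalised $n$-photon state $\phi$,
\begin{equation*}
\|[V(\theta)-V(\theta_0)]\phi\|^2\le2n\|1-W(\theta_0)^\dagger W(\theta)\|,
\end{equation*}
which is $O(n|\theta-\theta_0|^2)$ by Eq.~(\ref{gauge}). Dominated convergence therefore justifies differentiating $V$ on any state of finite mean photon number.

Purify the remaining operations and defer all measurements to the end. The final state $\psi$, including the environment, is pure. Its derivative $\chi_\mu=\partial_\mu\psi$ is a sum with one term for each pass. Terms from passes $j<j'$ are orthogonal, because their overlap contains the factor $V^\dagger\partial_\nu V=0$ at pass $j'$. Summing the remaining terms with Eq.~(\ref{V}) gives
\begin{equation}
\langle\chi_\mu|\chi_\nu\rangle=Q_{\mu\nu}.
\end{equation}
We retain the imaginary part of this matrix, which governs the conflict between measurements on a pure state~\cite{matsumoto}.

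Let $M(d\xi)$ be the final measurement, with outcome distribution $p(d\xi)$, and define complex random variables $z_\mu$ by
\begin{equation}
z_\mu(\xi)\,p(d\xi)=\langle\psi|M(d\xi)|\chi_\mu\rangle .
\end{equation}
Then $\partial_\mu\ln p=2\re z_\mu$, so $F_{\mu\nu}=4\,\mathbb E[\re z_\mu\re z_\nu]$. For a complex vector $c$, put $\chi=\sum_\mu c_\mu\chi_\mu$. The Cauchy--Schwarz inequality gives $|\langle\psi|M|\chi\rangle|^2\le\langle\psi|M|\psi\rangle\langle\chi|M|\chi\rangle$ on every set of outcomes. Hence the $z_\mu$ are well defined and
\begin{equation}
\mathbb E\Big|\sum_\mu c_\mu z_\mu\Big|^2\le\|\chi\|^2=c^\dagger Qc .
\label{cs}
\end{equation}
Choose real random variables $g_i$, at most $m$ in number, that are orthonormal under $p$ and span the $\re z_\mu$. Set $Z_{i\mu}=\mathbb E[g_iz_\mu]$, adding zero rows if needed. Bessel's inequality and Eq.~(\ref{cs}) give $Z^\dagger Z\le Q$. Also $\re z_\mu=\sum_i(\re Z_{i\mu})g_i$, which gives the expression for $F$ in Eq.~(\ref{main}).

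The setup that proves the converse is a ring containing the sample and one lossless multimode coupler. Let $a_j$ be the vector of coherent amplitudes entering $T$ on pass $j$, $v_j$ the laser drive and $o_j$ the output. The coupler is the unitary dilation~\cite{halmos} of a feedback matrix $C$ with $\|C\|<1$:
\begin{equation}
\begin{split}
a_{j+1}&=C\,Ta_j+(1-CC^\dagger)^{1/2}v_{j+1},\\
o_j&=(1-C^\dagger C)^{1/2}\,Ta_j-C^\dagger v_{j+1}.
\end{split}
\end{equation}
The ring starts empty. Since $1-CC^\dagger$ is invertible, the drive can be chosen so that $a_j=\alpha/\sqrt J$ at $\theta_0$ for $j=1,\dots,J$, after which the ring is blocked. The exposure is then exactly $\alpha\alpha^\dagger$. At fixed drive, the recursion gives
\begin{equation*}
\partial_\mu(Ta_j)=\frac1{\sqrt J}\sum_{i=0}^{j-1}(TC)^i\,\partial_\mu T\,\alpha .
\end{equation*}
The output in the flat temporal mode, $\bar o=J^{-1/2}\sum_{j=1}^Jo_j$, therefore obeys
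\begin{equation}
\partial_\mu\bar o=(1-C^\dagger C)^{1/2}(1-TC)^{-1}\partial_\mu T\,\alpha+O(1/J).
\label{response}
\end{equation}
For the matched choice $C=T(\theta_0)^\dagger$ this tends to $(1-TT^\dagger)^{-1/2}\partial_\mu T\,\alpha$, with relative error at most $1/[J(1-\|T\|^2)]$. A one-second dwell in a three-metre ring has $J\approx10^8$, and we drop this correction below.

Now write $\Lambda=\sum_l\alpha_l\alpha_l^\dagger$, run the ring once for each $\alpha_l$, and bring the outputs together with delay lines. They form a coherent state. Let $B$ be the matrix whose $\mu$th column is the derivative of its amplitude, so that $B^\dagger B=Q$. If $Z^\dagger Z\le Q$, the map $Bc\mapsto Zc$ is well defined and does not increase length. Extended by zero, it can be realised by a passive interferometer with vacuum in its spare ports. Homodyne detection of the $m$ outputs returns the real parts of their amplitudes with independent Gaussian noise of variance $1/4$. The Fisher matrix is $4(\re Z)^{\mathsf T}(\re Z)$, which completes the proof.

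With detectors of efficiency $\eta_\text{D}<1$, the ring attains Eq.~(\ref{main}) with $Q$ replaced by $\eta_\text{D}Q$. No probe state does better if the sample sits in a fixed passive network, with any number of passes, whose outputs suffer this loss before further processing. To see this, let $\Theta$ be the transmission matrix of the network and $\mathcal W$ its dilation, built from copies of $W$. The one-photon case of the calculation above gives $\mathcal W^\dagger\partial_\mu\mathcal W=0$ and $\Tr(\Lambda_\text{in}\partial_\mu\mathcal W^\dagger\partial_\nu\mathcal W)=Q_{\mu\nu}$, where $\Lambda_\text{in}$ is the exposure at the network input. Writing $\partial=\sum_\mu c_\mu\partial_\mu$, we have $\partial\mathcal W=(1-\mathcal W\mathcal W^\dagger)\partial\mathcal W$. For any input vector $v$ and output vector $y$, it follows that
\begin{equation*}
|y^\dagger\partial\Theta\,v|^2\le y^\dagger(1-\Theta\Theta^\dagger)y\;\|\partial\mathcal W v\|^2 .
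\end{equation*}
Put $A=1-\eta_\text{D}\Theta\Theta^\dagger\ge1-\Theta\Theta^\dagger$ and $y=A^{-1}\partial\Theta\,v$. This gives $(\partial\Theta)^\dagger A^{-1}\partial\Theta\le(\partial\mathcal W)^\dagger\partial\mathcal W$, a matrix form of the contraction property used in Ref.~\cite{budget}. The matrix (\ref{Q}) for the channel $\sqrt{\eta_\text{D}}\,\Theta$ is thus at most $\eta_\text{D}Q$, and Eq.~(\ref{main}) proves the claim.

As a first application, take one mode with $T=\sqrt\eta\,e^{i\varphi}$ and $\Lambda=N$. Since $\partial_\varphi T=2i\eta\,\partial_\eta T$, the condition $Z^\dagger Z\le Q$ forces the $\varphi$ column of $Z$ to be $2i\eta$ times the $\eta$ column. Therefore
\begin{equation}
F_{\eta\eta}+\frac{F_{\varphi\varphi}}{4\eta^2}\le\frac{N}{\eta(1-\eta)} .
\end{equation}
Every division of this total is attained by splitting the ring output between two homodyne detectors in quadrature. The conflict between phase and loss estimation was found in Ref.~\cite{crowley}, and Ref.~\cite{bezerra} argued that it persists at large $N$. This inequality is its exact form for all adaptive protocols.

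We now turn to imaging, using scalar waves and a thin sample in a square periodic field of view. Both objectives transmit the transverse wavevectors $|k|\le k_0$, and $P$ projects onto them. The optics before and after the sample have efficiencies $\eta_1$ and $\eta_2$, with the return path of the ring included in $\eta_1$. For amplitude transmittance $t(x)$,
\begin{equation}
T=\sqrt\kappa\,P\,t(x)P,\qquad\kappa=\eta_1\eta_2,
\end{equation}
and $N=\eta_1\Tr\Lambda$ probe photons reach the sample. A low-contrast object has $t(x)^2=\eta+\sum_\mu\theta_\mu f_\mu(x)$ with $\theta_0=0$. The $f_\mu$ are the constant 1 and the functions $f_\text{c}=\sqrt2\cos q\!\cdot\!x$ and $f_\text{s}=\sqrt2\sin q\!\cdot\!x$, up to the cut-off $u\equiv|q|/2k_0=1$.

A shot-noise-limited single-pass microscope with perfect resolution would have precision $F_\text{SN}=\eta_\text{D}\eta_2N/\eta$ for each coefficient. We define
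\begin{equation}
\Gamma(q)=(F_\text{cc}+F_\text{ss})/2F_\text{SN}.
\end{equation}
The corresponding ratio for the constant term is the $\Gamma$ of Ref.~\cite{source}. The mean variance of the two coefficients at $q$ is at least $1/[F_\text{SN}\Gamma(q)]$. This coincides with their Cram\'er--Rao bound when $F$ is diagonal and $F_\text{cc}=F_\text{ss}$.

Here $TT^\dagger=\kappa\eta$ and $\partial_\mu t=f_\mu/2\sqrt\eta$, so
\begin{equation}
\frac{4\eta_\text{D}Q_{\mu\nu}}{F_\text{SN}}=\frac{\Tr(\Lambda f_\mu Pf_\nu)}{(1-\kappa\eta)\Tr\Lambda}.
\label{Qim}
\end{equation}
The operator $f_\text{c}Pf_\text{c}+f_\text{s}Pf_\text{s}$ equals $e^{iq\cdot x}Pe^{-iq\cdot x}+e^{-iq\cdot x}Pe^{iq\cdot x}$, which is diagonal in $k$. Only the pupil distribution $s_k=\Lambda_{kk}/\Tr\Lambda$ therefore enters the bound:
\begin{equation}
\begin{split}
\Gamma(q)&\le\frac{w(q)}{1-\kappa\eta},\\
w(q)&=\frac12\sum_{k}\sum_\pm s_k\,\mathbf 1\big(|k\pm q|\le k_0\big).
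\end{split}
\label{limit}
\end{equation}
This holds for all protocols when $\eta_\text{D}=1$, and for all probes in passive networks otherwise. The function $w$ is the weak-object transfer function of classical microscopy~\cite{hopkins}.

A single raster scan attains Eq.~(\ref{limit}) at every $q$. Symmetrising $s_k$ leaves $w$ unchanged, so take $s_k=s_{-k}$. The spot $\alpha_k\propto\sqrt{s_k}\,e^{-ik\cdot x_0}$ is then a real function of position. Scanning $x_0$ over a square grid finer than $\pi/k_0$ makes $\Lambda$ diagonal. Elements of Eq.~(\ref{Qim}) between different frequencies then vanish. The cosine--sine elements cancel between $k$ and $-k$, and $Q_\text{cc}=Q_\text{ss}$.

The matched coupler is $C=\sqrt{\kappa\eta}$, an ordinary mirror of reflectance $\kappa\eta$ closing a self-imaging ring, as in a degenerate coherent perfect absorber~\cite{slobodkin}. Each output derivative is proportional to the real function $Pf_\mu\alpha$. Homodyne detection with a flat local oscillator, on a camera with pixels much smaller than the spot, therefore gives $F=4\eta_\text{D}Q$ without delay lines or mode sorting. Weak phase structure appears only in the other quadrature and does not affect the estimate to first order. The local oscillator bypasses the sample, so it can overwhelm read noise without adding exposure.

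Compare this with a scanner that records one transmittance per position. To first order, both the detection probability in Ref.~\cite{source} and the round-trip transmission of a single-mode cavity depend on the object only through $\int|\alpha(x)|^2t(x)^2\,d^2x$. For a normalised spot, this attenuates the component at $q$ by $I(q)=\sum_k\alpha_k^*\alpha_{k+q}$. By the Cauchy--Schwarz inequality, $|I(q)|$ is at most the geometric mean of the two sums whose arithmetic mean is $w(q)$. Hence
\begin{equation}
\Gamma_\text{scan}(q)=\Gamma_0|I(q)|^2\le\frac{w(q)^2}{1-\kappa\eta},
\label{scan}
\end{equation}
where $\Gamma_0\le1/(1-\kappa\eta)$ is the precision ratio for a uniform sample. The self-imaging ring is thus better by at least $1/w(q)$, whatever the spot. For $u>1/2$, at most one of $k\pm q$ lies in the pupil, so this factor is at least 2.

In a large field, a uniformly filled pupil has $I=w=H$, and a thin annulus at the rim of the pupil has $w=w_*$ for $u>0$, where
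\begin{equation}
\begin{split}
H(u)&=\tfrac2\pi\big(\arccos u-u\sqrt{1-u^2}\big),\\
w_*(u)&=\tfrac1\pi\arccos u .
\end{split}
\end{equation}
Table~\ref{tab} evaluates these expressions. With a filled pupil, the gain over the twin-beam microscope is 4.4 for coarse features and 11 at $u=0.5$. The gain over an ideal single-mode scanner is 2.6 at $u=0.5$ and 27 at $u=0.9$, independently of $\kappa\eta$.

\begin{table}[t]
\caption{\textbf{Calculated precision ratio $\Gamma(q)$.} The first row extends the measured $\Gamma_0=1.76$ of Ref.~\cite{source} using Eq.~(\ref{scan}). The others take $\kappa\eta=0.871$, which Ref.~\cite{reynolds} measured for one mode and which we assume across the pupil. The first three rows use a filled pupil.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$u$ & $\to0$ & 0.25 & 0.5 & 0.75 & 0.9\\
\hline
Twin-beam scanner & 1.76 & 0.83 & 0.27 & 0.037 & 0.0025\\
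Ideal single mode & 7.75 & 3.64 & 1.19 & 0.16 & 0.011\\
Ring, filled pupil & 7.75 & 5.31 & 3.03 & 1.12 & 0.29\\
Ring, annular pupil & 3.88 & 3.25 & 2.58 & 1.78 & 1.11\\
\end{tabular}
\end{ruledtabular}
\end{table}

We next minimise the error of the whole image in a large field. Write $[f]_U=(4\pi k_0^2)^{-1}\int_{u\le U}f\,d^2q$. By Parseval's theorem, $\mathcal E(U)=[1/\Gamma]_U$ measures the mean-square error from frequencies up to $U$, normalised to the full-band error at precision $F_\text{SN}$. Its optimum over all protocols covered by Eq.~(\ref{limit}) satisfies
\begin{equation}
\lim_{U\to1}\inf\mathcal E(U)=\pi\,\text{Si}(\pi)(1-\kappa\eta)\approx5.82\,(1-\kappa\eta),
\label{mse}
\end{equation}
where Si is the sine integral. The annular scan gives $(1-\kappa\eta)[1/w_*]_U$. Substituting $u=\cos\vartheta$ shows that
\begin{equation*}
[1/w_*]_1=\pi\int_0^{\pi/2}\frac{\sin2\vartheta}{\vartheta}\,d\vartheta=\pi\,\text{Si}(\pi).
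\end{equation*}

For the lower bound, let $G(k)=[\mathbf 1(|k+q|\le k_0)/w_*^2]_1$. The function $w_*^{-2}$ increases with $|q|$, so it is a constant plus a positive mixture of indicator functions of the exteriors of centred discs. The overlap of two discs cannot grow as their centres separate, so $G$ is greatest at $|k|=k_0$. Averaging around the rim shows that its value there is $[1/w_*]_1$. Every pupil distribution therefore has $[w/w_*^2]_1\le[1/w_*]_1$, and the Cauchy--Schwarz inequality gives
\begin{equation*}
[1/w]_U\ge\frac{[1/w_*]_U^2}{[w/w_*^2]_U}\ge\frac{[1/w_*]_U^2}{[1/w_*]_1}.
\end{equation*}
Letting $U\to1$ proves Eq.~(\ref{mse}). Annular illumination, a familiar way to strengthen fine detail~\cite{zuo}, is thus optimal even among quantum strategies.

No scanner obeying Eq.~(\ref{scan}) with a fixed spot shape keeps this error finite. For $|k|=\rho k_0$, the fraction of directions of $q$ with $|k+q|\le k_0$ is $\pi^{-1}\arccos[(4u^2-1+\rho^2)/4\rho u]$ when $u>1/2$, or zero if the argument exceeds 1. For $u\ge1/\sqrt2$ this is greatest at $\rho=1$, so the angular mean of $w$ is at most $w_*$. By convexity, the angular mean of $1/\Gamma_\text{scan}$ is at least $(1-\kappa\eta)/w_*^2$. Since $w_*^2\sim2(1-u)/\pi^2$, the error $\mathcal E(U)$ diverges as $U\to1$, even if the spot is optimised for each $U$.

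The ring need not be matched precisely to an unknown object. For a fixed mirror $C=r$ with $0<r<1$, and any $T$,
\begin{equation*}
\frac{(1-rT)(1-rT)^\dagger}{1-r^2}=1-TT^\dagger+\frac{(T-r)(T-r)^\dagger}{1-r^2}.
\end{equation*}
The right-hand side is at most $(1+\epsilon)(1-TT^\dagger)$, where
\begin{equation}
\epsilon=\frac{\max_x|\sqrt\kappa\,t(x)-r|^2}{(1-r^2)\,(1-\kappa\max_x|t(x)|^2)} .
\end{equation}
Inverting this inequality and using Eq.~(\ref{response}) gives $B^\dagger B\ge Q/(1+\epsilon)$ at the exposure actually delivered. For real $t(x)$ and a real drive, all fields stay real. The same mirror and flat local oscillator then come within a factor $1+\epsilon$ of the optimum in every parameter. With $r^2=0.95\kappa=0.871$, any such object with transmittance between 0.94 and 0.96, similar to the range in Ref.~\cite{source}, has $\epsilon<0.002$. Between 0.90 and 1, $\epsilon<0.06$.

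We have found the exact limit on simultaneous precision for a lossy linear sample, and a scanning microscope that attains it. Its advantage combines two factors. Spatially resolved homodyne detection replaces $w^2$ by $w$, as it would in a single pass. Matched recirculation then supplies $1/(1-\kappa\eta)$ in every mode. Equation~(\ref{limit}) shows that their product cannot be exceeded. Applying the same bound to $\sqrt{\eta_\text{D}}\,T$ limits every single-pass probe through the same optics, including multimode squeezed light, to the smaller value $w/(1-\eta_\text{D}\kappa\eta)$.

These are analytical predictions, and we report no experiment or simulation. At $q=0$ the ring only equals an ideal single-mode cavity. Unlike the twin-beam microscope, it must also be kept resonant across the pupil. An uncompensated sample phase of 0.05~rad gives $\epsilon\approx0.13$ for the values above, so strong phase objects require a preliminary estimate and a corrective element in the coupler.

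Because Eq.~(\ref{main}) assumes nothing about the structure of $T$, it applies equally to thick, scattering and birefringent specimens. Non-classical light can still help when the sample changes too quickly for recirculation, when the return path is very lossy, or when the response is nonlinear. For a static linear specimen, the remaining route to higher precision per probe photon is to reduce the loss of the optics around it.

\section{ACKNOWLEDGMENTS}
The problem and the figure of merit are taken from Ref.~\cite{source}. The single-parameter bound and the use of matched coherent light, on which this work builds, are due to Refs.~\cite{belsley,koppell,budget}.

\end{document}
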